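\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{bthm}{Theorem}
\newtheorem{bcor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\B}{\mathbf B}
\newcommand{\OO}{\mathcal O}
\newcommand{\Mg}{\overline M_g}
\newcommand{\Hg}{\overline H_g}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title{The base loci of Moriwaki divisors and the Clifford index}
\author{Claude}
\date{Autonomous unpublished manuscript}

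\begin{abstract}
For every $g\ge3$ we show that the augmented base locus of the Moriwaki divisor $M$ meets $M_g$ exactly in the hyperelliptic locus. We also compute the restricted and augmented base loci in $M_g$ of all divisors in the interior of an explicit cone larger than the Moriwaki cone. These facts follow from a general statement: a smooth curve of Clifford index $c$ does not belong to $\B_-(M-t_c\lambda)$, where $t_c\ge 8c/11$ is explicit. Linear growth in $c$ is best possible. We deduce a refinement of Moriwaki's slope inequality and a result on the log canonical models $\Mg(\alpha)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $g\ge3$. An $\RR$-divisor $D\sim a\lambda-b_0\delta_0-\dots-b_{\lfloor g/2\rfloor}\delta_{\lfloor g/2\rfloor}$ on $\Mg$ is called an \emph{M-divisor} if it lies in the cone $\Mor(\Mg)$ spanned by the boundary classes and by the \emph{Moriwaki divisor}
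\[
M=(8g+4)\lambda-g\delta_0-\sum_{i=1}^{\lfloor g/2\rfloor}4i(g-i)\delta_i .
\]
It is a \emph{strict M-divisor} if it lies in the interior of this cone. Write $\B(D)$ for the stable base locus, and
\[
\B_-(D)=\bigcup_{A\ \mathrm{ample}}\B(D+A),\qquad \B_+(D)=\bigcap_{A\ \mathrm{ample}}\B(D-A)
\]
for the restricted and the augmented base locus. Building on work of Moriwaki \cite{m}, Cacciola, Lopez and Viviani proved in \cite[Thm.~1]{clv} that $\B_-(D)$ is disjoint from $M_g$ precisely when $D$ is an M-divisor, and that $\B_+(D)$ is disjoint from $M_g$ precisely when $D$ is a strict M-divisor.

This leaves open which smooth curves enter the base loci when $D$ reaches the boundary of the cone or crosses it. We show that they are controlled by the Clifford index. For an integer $0\le c\le (g-1)/2$ let
\[
U_c=\{[C]\in M_g:\ \Cliff(C)\ge c\}.
\]
Thus $U_0=M_g$ and $U_1=M_g\setminus H_g$, where $H_g$ is the hyperelliptic locus. Set
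\begin{equation}\label{tc}
t_c=\frac{4(g-1)\,c\,(g-c)}{4g(g-1)-3cg+c^2},\qquad\text{so that}\qquad \frac{8}{11}\,c\le t_c\le c .
\end{equation}
Let $\Mor_c(\Mg)$ be the cone spanned by $M-t_c\lambda$ and the boundary classes. It is defined by the inequalities
\[
a\ge0,\qquad a\ge\frac{8g+4-t_c}{g}\,b_0,\qquad a\ge\frac{8g+4-t_c}{4i(g-i)}\,b_i\quad(1\le i\le g/2).
\]
These cones increase with $c$, and $\Mor_0(\Mg)=\Mor(\Mg)$. Our main result is the following. Its case $c=0$ is the theorem quoted above.

\begin{bthm}\label{main}
Let $g\ge3$, let $0\le c\le(g-1)/2$ and let $D$ be an $\RR$-divisor on $\Mg$.
\begin{enumerate}[(i)]
\item If $D\in\Mor_c(\Mg)$, then $\B_-(D)\cap U_c=\emptyset$.
\item If $D$ lies in the interior of $\Mor_c(\Mg)$, then $\B_+(D)\cap U_c=\emptyset$.
\end{enumerate}
In particular $[C]\notin\B_-\bigl(M-\frac8{11}\Cliff(C)\lambda\bigr)$ for every smooth curve $C$ of genus $g$.
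\end{bthm}

Every M-divisor with $a>0$ lies in the interior of $\Mor_1(\Mg)$. On this larger cone the base loci in $M_g$ can be determined exactly.

\begin{bthm}\label{exact}
Let $g\ge3$ and let $D$ be an $\RR$-divisor on $\Mg$.
\begin{enumerate}[(i)]
\item If $D\in\Mor_1(\Mg)$, then $\B_-(D)\cap M_g$ is empty when $D$ is an M-divisor, and equals $H_g$ otherwise.
\item If $D$ lies in the interior of $\Mor_1(\Mg)$, then $\B_+(D)\cap M_g$ is empty when $D$ is a strict M-divisor, and equals $H_g$ otherwise.
\end{enumerate}
In particular $\B_+(M)\cap M_g=H_g$.
\end{bthm}

By \cite[Cor.~1 and 2]{clv}, strict M-divisors give compactifications of $M_g$, and the map $f_\alpha:\Mg\dashrightarrow\Mg(\alpha)$ defined by $13\lambda-(2-\alpha)\delta$ is an isomorphism over $M_g$ for $\alpha>\frac{3g+8}{8g+4}$. Theorem~\ref{main} extends both facts to the sets $U_c$.

\begin{bcor}\label{models}
Let $D$ be a $\QQ$-divisor in the interior of $\Mor_c(\Mg)$. For $m$ sufficiently divisible, the map defined by $|mD|$ is an isomorphism from $U_c$ onto its image. The same holds for $f_\alpha$, $\alpha\in[0,1]\cap\QQ$, whenever
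\[
\alpha>\frac{3g+8-2t_c}{8g+4-t_c}.
\]
\end{bcor}

Restricting to complete curves, we obtain a refinement of Moriwaki's inequality \cite[Thm.~D]{m}.

\begin{bcor}\label{slope}
Consider a non-isotrivial family of stable curves of genus $g\ge 3$ over a smooth projective curve. If the general fibre is smooth of Clifford index $c$, then
\[
(8g+4-t_c)\deg\lambda\ \ge\ g\deg\delta_0+\sum_{i=1}^{\lfloor g/2\rfloor}4i(g-i)\deg\delta_i .
\]
In particular, only hyperelliptic families can give equality in Moriwaki's inequality.
\end{bcor}

Let us compare this with earlier work. For the divisor $(8g+4)\lambda-g\delta$, the analogue of the last assertion of Theorem~\ref{exact} is implicit in the Hilbert stability argument of Cornalba and Harris \cite{ch}. Slope inequalities involving the Clifford index or the gonality were obtained by Konno \cite{ko}, Barja and Stoppino \cite{bs}, and Lu and Zuo \cite{lz}. For families with irreducible fibres they are often stronger than Corollary~\ref{slope}. However, they bound $\deg\delta/\deg\lambda$, so they give the same weight to all nodes and do not recover Moriwaki's coefficients $4i(g-i)$. They also concern degrees on curves rather than base loci. The Brill--Noether and Petri divisors \cite{eh} have better coefficients than $M$, but they give information only off their supports.

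Moriwaki's proof applies his relative Bogomolov inequality to the kernel of $H^0(\omega_C)\otimes\OO_C\to\omega_C$. We apply it to the kernel bundle of $\omega_C(-x_1-\dots-x_c)$, which is semistable for all choices of the points when $c\le\Cliff(C)$ (see \cite{pr,ms}). Along the reducible fibres we modify this bundle using the orders of vanishing of its sections, as in the theory of limit linear series. This produces a divisor on the space of $c$-pointed curves, which we then average over the points. The weights in the average are those of Zhang's admissible measure \cite{z}.

The number $t_c$ has the right order of magnitude, and it is optimal for $g=3$. We do not determine the optimal constant in general; see \S\ref{opt}.

The ground field is algebraically closed of characteristic $0$. As usual, a non-hyperelliptic curve of genus $3$ has Clifford index $1$.

\section{Generalities on weak positivity and kernel bundles}

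Let $T$ be a smooth quasi-projective variety, $s\in T$ a point and $A$ an ample divisor. A $\QQ$-divisor $D$ on $T$ is \emph{weakly positive at $s$} if, for every rational $\eps>0$, the divisor $D+\eps A$ is $\QQ$-linearly equivalent to an effective divisor not passing through $s$. We use the following immediate properties.
\begin{itemize}
\item Such divisors form a convex cone, which contains the effective divisors avoiding $s$.
\item If $D+\eps A'$ is weakly positive at $s$ for some divisor $A'$ and arbitrarily small $\eps>0$, then so is $D$.
\item The notion is unchanged if we remove from $T$ a closed subset of codimension at least $2$ not containing $s$.
\item If $D$ is weakly positive at finitely many points, the effective divisor can be chosen to avoid all of them.
\end{itemize}

For a projective morphism $f:X\to T$ of relative dimension one and a vector bundle $E$ of rank $r$ on $X$, set
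\[
\dis(E)=f_*\bigl(2rc_2(E)-(r-1)c_1(E)^2\bigr)=f_*\bigl(c_1(E)^2-2r\ch_2(E)\bigr).
\]

\begin{thm}[{Moriwaki \cite[Thm.~A]{m}}]\label{bog}
Let $f:X\to T$ be a flat projective morphism of relative dimension one between smooth quasi-projective varieties, and let $E$ be a vector bundle on $X$. If the fibre $X_s$ is smooth and connected and $E|_{X_s}$ is semistable, then $\dis(E)$ is weakly positive at $s$.
\end{thm}

The next lemma allows us to forget a marked point.

\begin{lemma}\label{av}
Let $f:X\to T$ and $s$ be as in Theorem~\ref{bog}. Let $\eta$ be a $\QQ$-divisor on $X$ of degree $1$ on the fibres and of non-negative degree on their components, with $f_*(\eta^2)\sim_\QQ0$. If a $\QQ$-divisor $\Theta$ on $X$ is weakly positive at every point of $X_s$, then $f_*(\Theta\cdot\eta)$ is weakly positive at $s$.
\end{lemma}

\begin{proof}
It is enough to prove this after adding to $\Theta$ a small multiple of an ample divisor. So we may assume that $\Theta$ has degree $n>0$ on the fibres, and that there are effective divisors $E_1,E_2\sim_\QQ\Theta$ with no common point on $X_s$.

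Let $F$ be the largest divisor with $F\le E_1$ and $F\le E_2$. It is disjoint from $X_s$, hence vertical. Therefore $f_*(F\cdot\eta)$ is represented by an effective divisor avoiding $s$. For $\Theta'=\Theta-F$ we have
\[
2n\,f_*(\Theta'\cdot\eta)\sim_\QQ f_*(\Theta'^2)-f_*\bigl((\Theta'-n\eta)^2\bigr).
\]
The divisors $E_1-F$ and $E_2-F$ intersect properly, in a cycle disjoint from $X_s$. So $f_*(\Theta'^2)$ is also represented by an effective divisor avoiding $s$. Finally, a multiple of $\Theta'-n\eta$ is a line bundle $L$ of degree $0$ on $X_s$, and $-f_*(L^2)=\dis(\OO_X\oplus L)$ is weakly positive at $s$ by Theorem~\ref{bog}.
\end{proof}

The following lemma is a special case of results of Mistretta and Stoppino \cite{ms}. We recall the argument, which goes back to Paranjape and Ramanan \cite{pr}.

\begin{lemma}\label{ss}
Let $C$ be a smooth curve of genus $g\ge3$, let $\Sigma$ be an effective divisor of degree $c\le\Cliff(C)$, and let $L=\omega_C(-\Sigma)$. Then $L$ is globally generated, $h^0(L)=g-c$, and the kernel $E$ of $H^0(L)\otimes\OO_C\to L$ is semistable.
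\end{lemma}

\begin{proof}
The gonality of $C$ is at least $c+2$, so $h^0(\Sigma+x)=1$ for all $x\in C$. This gives the first two claims. The bundle $E$ has rank $r=g-1-c$ and degree $-(2r+c)$.

Let $S\subset E$ be a subbundle of rank $n\geq 1$ and put $A=\det S^\vee$. The bundle $S^\vee$ is globally generated, hence generated by $n+1$ sections. Dualizing, we get an exact sequence $0\to S\to\OO_C^{\,n+1}\to A\to0$. As $H^0(S)\subseteq H^0(E)=0$, we find $h^0(A)\ge n+1$.

If $h^1(A)\ge2$, then $\deg A\ge2n+c$ by the definition of the Clifford index. If $h^1(A)\le1$, then Riemann--Roch gives $\deg A\ge n+g-1=n+r+c\ge2n+c$. In both cases $\mu(S)\le-2-c/n\le\mu(E)$.
\end{proof}

\section{Proofs of the main results}

Fix an integer $1\le c\le(g-1)/2$ and a point $[C]\in U_c$. Throughout we write
\[
N=g-c,\qquad r=g-1-c,\qquad d=2g-2-c,\qquad\kappa=12\lambda-\delta .
\]

We first replace the moduli stack by a variety, following \cite{kv}. Let $\mathcal W$ be the bundle of tricanonical forms on the stack $\overline{\mathcal M}_g$, and take $n>3g-3$. In the projective bundle $\PP((\mathcal W\oplus\OO)^{\oplus n})$, the points with non-trivial stabilizer have codimension at least $n$. Hence a general complete intersection $\overline T$ of very ample divisors on its coarse space, with $\dim\overline T=3g-3$, avoids these points and carries a family of stable curves. By Bertini's theorem and the generality of $\overline T$:
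\begin{itemize}
\item $\overline T$ and the total space of the family are smooth and irreducible;
\item the map $\nu:\overline T\to\Mg$ is surjective and $\nu^{-1}([C])$ is finite;
\item $\nu^{-1}(\Delta_i)$ is a prime divisor for each boundary component $\Delta_i$;
\item the curves with at least two nodes occur in codimension $2$.
\end{itemize}
Remove the last locus. Call the resulting family $f:X\to T$, and let $\omega$ be its relative dualizing sheaf.

Let $X^\circ\subset X$ be the complement of the nodes of the fibres. Let $T_n$ be the $n$-th fibre power of $X^\circ$ over $T$, and put $X_n=X\times_TT_n$. These varieties are smooth, and $T_{n+1}$ is open in $X_n$ with complement of codimension $2$. The family $\pi:X_c\to T_c$ has $c$ tautological sections, whose sum we denote by $\Sigma$. On $T_c$ let $\psi_a$ be the pull-back of $\omega$ from the $a$-th factor, and let $\Sigma_{ab}$ be the divisor where the $a$-th and $b$-th points coincide.

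From now on $\Delta$ denotes a prime divisor of $T_c$ lying over some $\Delta_i$ with $i\ge1$. These divisors are smooth and pairwise disjoint. The curve over the generic point of $\Delta$ has two components, which the first marked point distinguishes from each other. A \emph{twisting datum} for $\Delta$ consists of:
\begin{itemize}
\item an ordering $C_1,C_2$ of the components; we let $g_1,g_2$ be their genera and $p_1,p_2$ the numbers of marked points on them;
\item integers $m_1,m_2\ge0$ such that
\begin{equation}\label{adm}
m_1+m_2=c,\qquad m_1\le p_1,\qquad m_1<g_1,\qquad m_2<g_2;
\end{equation}
\item a number $\eps\in\{0,c/N\}$. Note that $\eps<1$.
\end{itemize}
To a twisting datum we attach the integers
\[
k=p_1-m_1+1\ge1,\qquad r_1=g_1-m_1\ge1,\qquad r_2=g_2-1-m_2\ge0,
\]
which satisfy $r_1+r_2=r$, and the numbers
\begin{align}
G&=4r_1r_2+2m_1r_2+2m_2r_1+\eps(r_1-1)\bigl(2m_2-\eps(r_2+1)\bigr),\label{G}\\
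e&=N-Nk(4g_2-2p_2-2-k)+dk(2g_2-2p_2+1-k)+G.\label{e}
\end{align}
The following elementary estimate is proved in the appendix.

\begin{lemma}\label{num}
Let $1\le i\le g/2$, $x=i/g$ and $y=1-x$. For each $0\le p\le c$ there is a twisting datum for a curve with $p$ marked points on a component of genus $i$ and $c-p$ on a component of genus $g-i$. If $e_i(p)$ is the largest value of $e$ among these data, then
\[
\bar e_i:=\sum_{p=0}^c\binom cp x^py^{c-p}\,e_i(p)\ \ge\ \bigl(4Ng+c(g-4+c)\bigr)xy .
\]
\end{lemma}

For each $\Delta$ choose a twisting datum with $e$ maximal, and call this value $e_\Delta$.

\begin{prop}\label{pointed}
The divisor
\[
\Theta=(12N-2d)\lambda-N\delta_0+(g-4+c)\sum_a\psi_a-(2g-4)\sum_{a<b}\Sigma_{ab}-\sum_\Delta e_\Delta\,\Delta
\]
is weakly positive at every point $s\in T_c$ lying over $[C]$.
\end{prop}

\begin{proof}
We shall freely remove from $T_c$ closed subsets of codimension at least $2$ not containing $s$. Write $\pi^*\Delta=\Gamma_1+\Gamma_2$, where $\Gamma_j$ is swept out by $C_j$. Then
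\[
\pi_*(\Gamma_1\Gamma_2)=\Delta,\qquad\pi_*(\Gamma_1^2)=\pi_*(\Gamma_2^2)=-\Delta .
\]
Consider the line bundle $L=\omega\bigl(-\Sigma+\sum_\Delta k\Gamma_2\bigr)$ on $X_c$, of degree $d$ on the fibres, and let $V=\pi_*L$.

\smallskip
\emph{Step 1: sections near $\Delta$.} Over the generic point of $\Delta$, let $o$ be the node and let $\Sigma_j$ be the divisor of marked points on $C_j$. We have
\[
L|_{C_1}=\omega_{C_1}\bigl((k+1)o-\Sigma_1\bigr),\qquad L|_{C_2}=\omega_{C_2}\bigl(-(k-1)o-\Sigma_2\bigr),
\]
and $\deg L|_{C_j}=2r_j+m_j$. The point $o$ and the marked points are general on $C_j$. In particular $o$ is not a Weierstrass point. It follows that
\[
h^0(L|_{C_j})=r_j+1,\qquad h^0(L|_{C_j}(-o))=r_j\qquad(j=1,2).
\]
Thus $h^0(C_1\cup C_2,L)=r+1=N$.

We also have $h^0=N$ on any irreducible fibre with general marked points. By Lemma~\ref{ss}, the same holds at all points of $T_c$ over the dense open set $U_c$. So $h^0$ can jump only in codimension $2$ and away from $s$. We may therefore assume that $V$ and $R^1\pi_*L$ are locally free, of ranks $N$ and $1$, and commute with base change.

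Near the generic point of $\Delta$, the bundle $V$ has a basis $\sigma_0,\dots,\sigma_r$ of the following form. The section $\sigma_0$ does not vanish at the node, $r_2$ of the others vanish on $\Gamma_1$, and the remaining $r_1$ vanish on $\Gamma_2$. We can arrange that $r_1-1$ of the latter vanish on $2\Gamma_2$. Indeed, a section vanishing on $\Gamma_2$ has a leading term in
\[
H^0\bigl(L(-\Gamma_2)|_{C_2}\bigr)=H^0\bigl(L|_{C_2}(o)\bigr).
\]
If $\tau$ is a local equation of $\Delta$, the leading terms of the sections in $\tau V$ fill the subspace $H^0(L|_{C_2})$, which has codimension at most $1$. So it suffices to make a linear change among these $r_1$ sections and to subtract elements of $\tau V$.

\smallskip
\emph{Step 2: the classes of $L$ and $V$.} Expanding $L^2$, we get
\begin{equation}\label{L2}
\pi_*(L^2)=\kappa-3\sum_a\psi_a+2\sum_{a<b}\Sigma_{ab}+\sum_\Delta k(4g_2-2p_2-2-k)\Delta .
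\end{equation}
On the generic fibre the only sections of $\OO(\Sigma)$ are the constants. So relative duality gives
\[
(R^1\pi_*L)^\vee=\pi_*\OO\Bigl(\Sigma-\sum_\Delta k\Gamma_2\Bigr)=\OO\Bigl(-\sum_\Delta k\Delta\Bigr).
\]
By Grothendieck--Riemann--Roch, $c_1(V)=\lambda+\frac12\pi_*(L(L-\omega))+\sum_\Delta k\Delta$, that is,
\begin{equation}\label{c1V}
c_1(V)=\lambda-\sum_a\psi_a+\sum_{a<b}\Sigma_{ab}+\frac12\sum_\Delta k(2g_2-2p_2+1-k)\Delta .
\end{equation}

\smallskip
\emph{Step 3: the modified kernel bundle.} To each $\sigma_l$ we attach a $\QQ$-divisor $Z_l$ along which it vanishes. We take
\begin{itemize}
\item $Z_0=0$;
\item $Z_l=\Gamma_1$ for the $r_2$ sections vanishing on $\Gamma_1$;
\item $Z_l=(1+\eps)\Gamma_2$ for the $r_1-1$ sections chosen to vanish on $2\Gamma_2$;
\item $Z_l=\Gamma_2$ for the remaining section.
\end{itemize}

To make the $Z_l$ integral we take a Kawamata covering (see \cite[\S4.1.B]{laz}) for the smooth divisor $\Gamma=\sum_\Delta\Gamma_2$. Choose a sufficiently ample $A$ and $\dim X_c$ general divisors $B_j\in|NA-\Gamma|$, extract $N$-th roots of the equations of the $\Gamma+B_j$, and normalize. This gives a finite flat map $\rho:X'\to X_c$ with $X'$ smooth and $\rho^*\Gamma$ divisible by $N$. The $B_j$ cut disjoint non-empty reduced divisors on the fibre over $s$, so $X'_s$ is smooth and connected.

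Let $\mathcal V\supseteq\rho^*\pi^*V$ be the vector bundle on $X'$ that equals $\rho^*\pi^*V$ away from the reducible fibres of $\pi$, and equals $\bigoplus_l\OO(\rho^*Z_l)\,\sigma_l$ over a neighbourhood of the generic point of each $\Delta$. Its Chern character is
\[
\ch(\mathcal V)=\rho^*\Bigl(\pi^*\ch(V)+\sum_{\Delta}\sum_l(\exp Z_l-1)\Bigr).
\]
Evaluation extends to a map $\mathcal V\to\rho^*L$. This map is surjective along $X'_s$ and along the general fibre. It is also surjective at the generic point of every vertical prime divisor; over $\Delta$ this is ensured by $\sigma_0$. So its image is $\mathcal I\otimes\rho^*L$, where $\mathcal I$ defines a subscheme of codimension at least $2$ disjoint from $X'_s$. Let $Q$ be the associated effective cycle of codimension $2$.

The kernel $E$ of the evaluation map is reflexive of rank $r$, hence locally free outside codimension $3$. After shrinking $T_c$ we may assume that it is locally free. Its restriction to $X'_s$ is the pull-back of the bundle of Lemma~\ref{ss} under a finite map, so it is semistable. By Theorem~\ref{bog}, $\dis(E)$ is weakly positive at $s$. Hence so is
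\[
\Theta'=\frac1{\deg\rho}\bigl(\dis(E)+2r\,\pi_*\rho_*Q\bigr).
\]

\smallskip
\emph{Step 4: the discriminant.} Up to degree $2$ we have $\ch(E)=\ch(\mathcal V)-\rho^*\exp L+Q$. Writing $Z=\sum_lZ_l$ for each $\Delta$, we obtain
\begin{equation}\label{dis}
\Theta'=N\pi_*(L^2)-2d\,c_1(V)-\sum_\Delta\pi_*\Bigl(2L\cdot Z-Z^2+r\sum_lZ_l^2\Bigr).
\end{equation}
Put $v=r_1+\eps(r_1-1)$, so that $Z=r_2\Gamma_1+v\Gamma_2$. The coefficient of $\Delta$ in the last sum is
\[
2r_2(2r_1+m_1)+2v(2r_2+m_2)+(v-r_2)^2-r\bigl(r+(r_1-1)(2\eps+\eps^2)\bigr),
\]
which is the number $G$ of \eqref{G}. Now substitute \eqref{L2}, \eqref{c1V} and $\kappa=12\lambda-\delta_0-\sum_\Delta\Delta$ into \eqref{dis}. Since $2d-3N=g-4+c$ and $2d-2N=2g-4$, formula \eqref{e} gives $\Theta'=\Theta$.
\end{proof}

\begin{rem}
For $g=3$ and $c=1$ one finds $\Theta=2(9\lambda-\delta_0-3\delta_1)$, a multiple of the class of the hyperelliptic divisor.
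\end{rem}

\begin{proof}[Proof of Theorem~\ref{main}]
The case $c=0$ is contained in \cite[Thm.~1]{clv}. So let $c\ge1$ and $[C]\in U_c$, and keep the notation above. We first show that $[C]\notin\B_-(M-t_c\lambda)$.

For $1\le i<g/2$ let $F_i\subset X$ be the divisor swept out by the components of genus $i$ over $\Delta_i$. Set
\[
F=\sum_{1\le i<g/2}\frac{2i-g}{g}F_i,\qquad\eta_0=\frac{\omega+F}{2g-2},\qquad\eta=\eta_0-\frac12f^*f_*(\eta_0^2).
\]
Then $\eta$ has degree $1$ on the fibres and $f_*(\eta^2)=0$. On a component of genus $i$ of a reducible fibre it has degree $i/g$. The class $(2g-2)\eta-\omega$ differs from $F$ by a pull-back from $T$. Squaring and pushing forward, we get $\kappa-(4g-4)f_*(\omega\cdot\eta)=f_*(F^2)$, that is,
\begin{equation}\label{psi}
f_*(\omega\cdot\eta)=\frac1{4g-4}\Bigl(12\lambda-\delta_0-\sum_{i\ge1}\frac{4i(g-i)}{g^2}\,\delta_i\Bigr).
\end{equation}

Given a divisor class on $T_n$, extend it to $X_{n-1}$, intersect it with the pull-back of $\eta$, and push it forward to $T_{n-1}$. Doing this for $n=c,\dots,1$ defines a linear map $\Av$ from classes on $T_c$ to classes on $T$. By Proposition~\ref{pointed} and Lemma~\ref{av}, $\Av(\Theta)$ is weakly positive at every point of $\nu^{-1}([C])$.

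The map $\Av$ fixes $\lambda$ and $\delta_0$, and
\[
\Av(\psi_a)=f_*(\omega\cdot\eta),\qquad\Av(\Sigma_{ab})=f_*(\eta^2)=0,\qquad\Av\Bigl(\sum_\Delta e_\Delta\Delta\Bigr)=\sum_{i\ge1}\bar e_i\delta_i .
\]
The last formula holds because each step averages the coefficients over the two possible positions of the last point, with weights $i/g$ and $(g-i)/g$. Put
\[
\gamma=N+\frac{c(g-4+c)}{4g-4}=\frac{4g(g-1)-3cg+c^2}{4g-4}.
\]
Using \eqref{psi}, we find
\[
\Av(\Theta)=(12\gamma-2d)\lambda-\gamma\delta_0-\sum_{i\ge1}\Bigl(\bar e_i+\frac{c(g-4+c)}{g-1}\cdot\frac{i(g-i)}{g^2}\Bigr)\delta_i .
\]
By Lemma~\ref{num}, the coefficient of $-\delta_i$ is at least $4\gamma\,i(g-i)/g$. Moreover
\[
2dg-(4g-4)\gamma=c(g-c)=\gamma t_c,
\]
so that $\frac g\gamma(12\gamma-2d)=8g+4-t_c$. Hence $\nu^*(M-t_c\lambda)$ is the sum of $\frac g\gamma\Av(\Theta)$ and an effective boundary divisor. It is therefore weakly positive on $\overline T$ at all points of the finite set $\nu^{-1}([C])$.

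Let $A$ be ample on $\overline T$. For every rational $\eps>0$ choose an effective divisor $\QQ$-linearly equivalent to $\nu^*(M-t_c\lambda)+\eps A$ that avoids $\nu^{-1}([C])$. Its push-forward to the $\QQ$-factorial variety $\Mg$ avoids $[C]$, and has class $\deg\nu\cdot(M-t_c\lambda)+\eps\,\nu_*A$. Letting $\eps\to0$, we conclude that $[C]\notin\B_-(M-t_c\lambda)$.

If $D\in\Mor_c(\Mg)$, then $\B_-(D)\subseteq\B_-(M-t_c\lambda)\cup\partial\Mg$, and (i) follows. If $D$ is in the interior, choose an ample $A$ on $\Mg$ with $D-2A\in\Mor_c(\Mg)$. Then $\B_+(D)\subseteq\B(D-A)\subseteq\B_-(D-2A)$, which gives (ii). Finally,
\[
\frac c{t_c}=\frac\gamma N=1+\frac{c}{4(g-1)}\cdot\frac{g-4+c}{g-c}\in\Bigl[1,\frac{11}8\Bigr].
\]
This proves the bounds in \eqref{tc} and the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
The cases $c=0$ and $c=1$ of Theorem~\ref{main} give the emptiness statements and the inclusions in $H_g$. It remains to prove the opposite inclusions.

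By \cite[Lemma~4.1, Prop.~4.2]{m} there are complete irreducible curves $R_0,\dots,R_{\lfloor g/2\rfloor}\subset\Hg$, each meeting $H_g$, such that
\[
M\cdot R_i=0,\qquad\delta_i\cdot R_i>0,\qquad\delta_j\cdot R_i=0\quad(j\ne i).
\]
By Keel and McKernan \cite[Thm.~1.3]{km}, the effective cone of $\Hg\cong\overline M_{0,2g+2}/S_{2g+2}$ is generated by boundary divisors. Hence every effective divisor on $\Hg$ has non-negative degree on each $R_i$. It follows that $\Hg\subseteq\B(D')$ whenever $D'\cdot R_i<0$ for some $i$.

If $D$ is as in (i) and is not an M-divisor, then $D\cdot R_i<0$ for some $i$. The same holds for $D+A$ with $A$ small and ample, so $\Hg\subseteq\B_-(D)$. If $D$ is as in (ii) and is not a strict M-divisor, then $a>0$ and $D\cdot R_i\le0$ for some $i$. Thus $\Hg\subseteq\B(D-A)$ for every ample $A$, and so $\Hg\subseteq\B_+(D)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{models}]
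By \cite[Thm.~A]{bcl}, a sufficiently divisible multiple of a big $\QQ$-divisor defines a map that is an isomorphism onto its image outside the augmented base locus. So the first claim follows from Theorem~\ref{main}(ii). The map $f_\alpha$ is defined by a multiple of $13\lambda-(2-\alpha)\delta$, see \cite[Cor.~2.2]{clv}. This divisor lies in the interior of $\Mor_c(\Mg)$ exactly when $13g>(8g+4-t_c)(2-\alpha)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{slope}]
The image of the base in $\Mg$ meets $U_c$, so it is not contained in $\B_-(M-t_c\lambda)$. Hence $M-t_c\lambda$ has non-negative degree on it. Since $\deg\lambda>0$, the degree of $M$ is positive unless $c=0$.
\end{proof}

\subsection{How large can the constant be?}\label{opt}
Let $t_c^*$ be the supremum of the numbers $t$ with $\B_-(M-t\lambda)\cap U_c=\emptyset$. Theorem~\ref{main} says that $t_c^*\ge t_c$. For $g=3$ we have $t_1^*=t_1=1$, because a general pencil of plane quartics has $\deg\lambda=3$, $\deg\delta_0=27$ and $\deg\delta_1=0$.

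The familiar families of double covers give an upper bound. Suppose that $c\ge1$ and $g\ge3c+4$, and let $Y$ be a general curve of genus $h=c+1$. Choose a line bundle $A$ of degree $g+1-2h$ on $Y$, and take the double cover of $Y\times\PP^1$ branched along a general member of $|A^{2}\boxtimes\OO(2)|$. This is a family of irreducible stable curves of genus $g$ over $\PP^1$, with $\deg\lambda=g-h$ and $\deg\kappa=4(g-1)$. So $M-t\lambda$ has degree $4(g-1)h-t(g-h)$ on it.

By the Castelnuovo--Severi inequality, the smooth fibres have gonality at least
\[
\min\{2\lfloor(h+3)/2\rfloor,\ g-2h+1\}\ge c+3 .
\]
The gonality exceeds the Clifford index by at most $3$ \cite{cm}, so these fibres belong to $U_c$. Therefore
\[
\frac8{11}\,c\ \le\ t_c^*\ \le\ \frac{4(g-1)(c+1)}{g-c-1}\ \le\ 6(c+1).
\]
For $g<3c+4$ the trivial bound $t_c^*\le8g+4$ is linear in $c$ as well. Thus Theorem~\ref{main} is sharp up to an absolute constant factor. The exact value of $t_c^*$ is not determined here.

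\section{Appendix: the proof of Lemma \ref{num}}

We begin by rewriting \eqref{e}. Given a twisting datum, put $x_j=g_j/g$, $w_1=p_1-cx_1$ and $z_1=cx_1-m_1$, so that $k=1+w_1+z_1$. For $\eps=0$, substituting $m_1=p_1+1-k$ and $m_2=p_2-1+k$ gives
\begin{multline*}
e=4Ngx_1x_2-(g-2)+(x_1-x_2)(2gw_1+c)+2w_1\\
+k\bigl(2(g-2)(w_1+1)+c(1-4x_1)\bigr)-(g-2)k^2 .
\end{multline*}
Set
\[
\beta=4Ngx_1x_2+(g-2)w_1^2+(c-2)\bigl(cx_1x_2+(x_2-x_1)w_1\bigr).
\]
Exchanging the two components changes the sign of $w_1$, so $\beta$ does not depend on the twisting datum. Substituting $k=1+w_1+z_1$, we obtain, for $\eps=0$,
\begin{equation}\label{I}
e-\beta=2dx_1w_1-(g-2)z_1^2+c(1-4x_1)z_1-2cx_1^2-c^2x_1x_2 .
\end{equation}
For $\eps=c/N$ the last term of \eqref{G} equals $\eps(Nx_1+z_1-1)(cx_2+(2+\eps)z_1)$. So in that case
\begin{equation}\label{II}
e-\beta=2dx_1w_1-(g-2)z_1^2+c(1-2x_1+\eps)z_1-2cx_1^2-\eps cx_2+\eps(2+\eps)(z_1^2-z_1).
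\end{equation}

Now fix $i$, so that $x=i/g\le\frac12$. Regard $p$ as a binomial random variable with parameters $c$ and $x$, and put
\[
\theta=cx,\qquad w=p-\theta,\qquad P=\operatorname{Prob}(w<0),\qquad W=\tfrac12\,\EE|w| .
\]
Since $\EE w=0$ and $\EE w^2=cxy$, we have $\EE\beta=(4Ng+c(g-4+c))xy$. It therefore suffices to choose twisting data, possibly at random, such that $\EE(e-\beta)\ge0$.

Take for $C_1$ the component of genus $i$ (the one with $p$ points) if $w\ge0$, and the other component if $w<0$. Then $w_1=|w|$ and $\EE(2dx_1w_1)=2dW$. Let $m$ denote the one among $m_1,m_2$ that is attached to the component with $p$ points. Thus $z_1=\theta-m$ if $w\ge0$, and $z_1=m-\theta$ if $w<0$. When $\theta\le1$, we have $w<0$ only for $p=0$, so that $P=y^c$ and $W=\theta P$. Note also that $2d\ge3(g-1)$.

\smallskip
\emph{Case 1: $i=1$.} Here $\theta<\frac12$ and $P\ge1-\theta>\frac12$. Take $m=0$ and $\eps=0$. Conditions \eqref{adm} hold since $c\le g-2$. By \eqref{I}, the quantity $e-\beta-2dx_1w_1$ equals $-(g+1)\theta^2-2\theta x$ if $w\ge0$, and $-(g+1)\theta^2+2c\theta-2cy^2$ if $w<0$. Hence
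\[
\EE(e-\beta)=\theta\Bigl(2gP-(g+1)\theta-\frac2g\Bigr)\ge\theta\Bigl(\frac{g-1}2-\frac2g\Bigr)>0 .
\]

\smallskip
For $i\ge2$ we choose $m\in\{\lfloor\theta\rfloor,\lceil\theta\rceil\}$ at random, independently of $p$ and with mean $\theta$. Conditions \eqref{adm} hold, because $m_1\le\lceil cx_1\rceil\le p_1$ and $m_j\le\lceil g_j/2\rceil<g_j$. Let $u=\theta-\lfloor\theta\rfloor$. For each value of $p$, the variable $z_1$ has mean $0$ and variance $u(1-u)$.

\smallskip
\emph{Case 2: $i\ge2$ and $\theta\le1$.} Take $\eps=0$. By \eqref{I},
\[
\frac{\EE(e-\beta)}\theta=P\Bigl(2d-\frac{2y^2}x\Bigr)-(g-2)(1-\theta)-cy-2x(1-P).
\]
As $i\ge2$, we have $2y^2/x\le(g-2)^2/g\le g-3$ and $cy\le(g-2)\theta/2$. As $x\le\frac12$, we have $y^{1/x}\ge\frac14$, whence $2P\ge\frac12\,4^{1-\theta}\ge1-\theta/2$. Therefore the right-hand side is at least
\[
g\Bigl(1-\frac\theta2\Bigr)-(g-2)\Bigl(1-\frac\theta2\Bigr)-1=1-\theta\ge0 .
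\]

\smallskip
\emph{Case 3: $\theta>1$.} Take $\eps=c/N<1$. Using \eqref{II} and the inequalities $2x^2+y\le1$ and $2y^2+x\le2y$, we get
\[
\EE(e-\beta)\ge2dW-(g-2)u(1-u)-c\,(1-P+2yP).
\]
Berend and Kontorovich \cite[Thm.~1]{bk} proved that $\EE|w|\ge\sqrt{cxy/2}$ when $c\ge2$ and $1/c\le x\le1-1/c$. These conditions hold here, so $W\ge\sqrt{\theta y/8}$. On the other hand, $W$ is the mean of $\max\{w,0\}$, so the Cauchy--Schwarz inequality gives $W^2\le\theta y(1-P)$. Hence $P\le\frac78$. Since $\theta\ge1+u$, $2y\ge1$ and $c\le(g-1)/2$, it follows that
\[
\frac{\EE(e-\beta)}{g-1}\ge3\sqrt{\frac{(1+u)y}8}-u(1-u)-\frac1{16}-\frac78\,y .
\]
The right-hand side is concave in $y\in[\frac12,1]$, so it is enough to check the endpoints. At $y=\frac12$ it is at least $\frac34-\frac14-\frac12=0$. At $y=1$ we use $\sqrt{1+u}\ge1+\frac u3$ and $u(1-u)\le\frac19+\frac u3$, and we find that it is at least $\frac3{\sqrt8}-\frac19-\frac{15}{16}>0$. This proves the lemma. \qed

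\begin{thebibliography}{BCL}

\bibitem[BS]{bs} M.~A. Barja, L. Stoppino, \emph{Linear stability of projected canonical curves with applications to the slope of fibred surfaces}, J. Math. Soc. Japan \textbf{60} (2008).

\bibitem[BK]{bk} D. Berend, A. Kontorovich, \emph{A sharp estimate of the binomial mean absolute deviation with applications}, Statist. Probab. Lett. \textbf{83} (2013).

\bibitem[BCL]{bcl} S. Boucksom, S. Cacciola, A.~F. Lopez, \emph{Augmented base loci and restricted volumes on normal varieties}, Math. Z. \textbf{278} (2014).

\bibitem[CLV]{clv} S. Cacciola, A.~F. Lopez, F. Viviani, \emph{Moriwaki divisors and the augmented base loci of divisors on the moduli space of curves}, Michigan Math. J. \textbf{65} (2016); arXiv:1305.1265.

\bibitem[CM]{cm} M. Coppens, G. Martens, \emph{Secant spaces and Clifford's theorem}, Compositio Math. \textbf{78} (1991).

\bibitem[CH]{ch} M. Cornalba, J. Harris, \emph{Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{21} (1988).

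\bibitem[EH]{eh} D. Eisenbud, J. Harris, \emph{The Kodaira dimension of the moduli space of curves of genus $\ge23$}, Invent. Math. \textbf{90} (1987).

\bibitem[KM]{km} S. Keel, J. McKernan, \emph{Contractible extremal rays on $\overline M_{0,n}$}, in: Handbook of Moduli, Vol.~II, International Press, 2013; arXiv:alg-geom/9607009.

\bibitem[K]{ko} K. Konno, \emph{Clifford index and the slope of fibered surfaces}, J. Algebraic Geom. \textbf{8} (1999).

\bibitem[KV]{kv} A. Kresch, A. Vistoli, \emph{On coverings of Deligne--Mumford stacks and surjectivity of the Brauer map}, Bull. London Math. Soc. \textbf{36} (2004).

\bibitem[L]{laz} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem[LZ]{lz} X. Lu, K. Zuo, \emph{On the gonality and the slope of a fibered surface}, Adv. Math. \textbf{324} (2018).

\bibitem[MS]{ms} E.~C. Mistretta, L. Stoppino, \emph{Linear series on curves: stability and Clifford index}, Internat. J. Math. \textbf{23} (2012).

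\bibitem[M]{m} A. Moriwaki, \emph{Relative Bogomolov's inequality and the cone of positive divisors on the moduli space of stable curves}, J. Amer. Math. Soc. \textbf{11} (1998).

\bibitem[PR]{pr} K. Paranjape, S. Ramanan, \emph{On the canonical ring of a curve}, in: Algebraic Geometry and Commutative Algebra, Vol.~II, Kinokuniya, 1988.

\bibitem[Z]{z} S. Zhang, \emph{Admissible pairing on a curve}, Invent. Math. \textbf{112} (1993).

\end{thebibliography}

\end{document}
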